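\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bB}{\overline{\mathbb{B}}}
\newcommand{\bD}{\overline{\mathbb{D}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Wmin}{\mathcal{W}^{\min}}
\newcommand{\Wmax}{\mathcal{W}^{\max}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp asymptotics for commuting normal dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_d$ be the least constant such that every $d$-tuple of contractions dilates to commuting normal operators of norm at most $C_d$. We prove that
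\[
\lim_{d\to\infty} \frac{C_d}{\sqrt{2d}} = 1 .
\]
The best previous lower bound was about $1.09\sqrt d$. More generally, we find the sharp asymptotic dilation constant for the Cartesian powers of every bounded symmetric matrix convex set. For example, if $K\subseteq\bR^m$ is any symmetric convex body, then the scale needed to dilate $d$ normal tuples with spectra in $K$ to a single normal tuple is asymptotic to $\sqrt{md}$. The proofs rest on a construction of unitary matrices which commute exactly on a subspace, but have no approximate joint eigenvector.

We also give an exact formula for the least $C$ with $\Wmax(K)\subseteq C\cdot\Wmin(L)$ when $K$ and $L$ are symmetric, and show that without symmetry this containment is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Any finite family of contractions is a compression of commuting normal operators, provided that the norms are allowed to grow. The \emph{universal commuting dilation constant} $C_d$ measures the necessary growth. It is the least $C$ such that for all contractions $T_1,\ldots,T_d$ on a Hilbert space, there are an isometry $V$ and commuting normal operators $N_1,\ldots,N_d$ with
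\[
T_j = V^*N_jV, \qquad \|N_j\|\le C, \qquad j=1,\ldots,d.
\]

For self-adjoint contractions, Passer, Shalit and Solel showed that the optimal constant is $\sqrt d$ \cite[Theorem 6.7]{PSS}. For general contractions they obtained $\sqrt d\le C_d\le 2\sqrt d$, and asked whether $\sqrt d$ suffices \cite[Problem 6.12]{PSS}. Passer lowered the upper bound to $\sqrt{2d}$ \cite[Theorem 4.4]{Pas}, and a second proof, using free Haar unitaries, was found in \cite{GPSS}. Unitaries which commute up to a scalar show that $C_d>\sqrt d$ for $d=2$ \cite{GS} and for $d=3$ \cite{GPSS}; see also the numerical study \cite{GSS}. The best known bounds for large $d$ are due to Thompson \cite{Tho}:
\begin{equation}\label{eq:known}
1.09\sqrt d \;\le\; C_d \;\le\; \sqrt{2d-\log d+O(1)} .
\end{equation}
Thus the leading term of $C_d$ has remained unknown.

In this paper we show that it is $\sqrt{2d}$. The contractions form a matrix convex set, and $d$-tuples of contractions form its $d$th Cartesian power. Our method finds the leading term of the dilation constant for the powers of any bounded symmetric matrix convex set. This gives an asymptotic solution, for equal symmetric factors, of Passer's problem on products of minimal matrix convex sets \cite[Section 2]{Pas}. We fix some notation before stating the results.

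\subsection{Notation and preliminaries}
We write $\Tr$ for the unnormalized trace on $M_n=M_n(\bC)$, and $\|X\|_2=\Tr(X^*X)^{1/2}$. Finite dimensional Hilbert spaces come with fixed orthonormal bases, and $X^\tp$ is the transpose of $X$. The Euclidean norm on $\bR^m$ is $|\cdot|$, and $\bB$ is its closed unit ball. For $m$-tuples $A,B$ of self-adjoint matrices and $y\in\bR^m$, put
\[
A(y)=\sum_{i=1}^m y_iA_i,\qquad A\cdot B=\sum_{i=1}^m A_i\otimes B_i .
\]
A tuple is \emph{normal} if it consists of commuting normal operators.

A \emph{matrix convex set} is a nonempty set $\cS=\bigcup_n\cS_n$, where $\cS_n$ consists of $m$-tuples of self-adjoint $n\times n$ matrices, which is stable under direct sums and unital completely positive maps. It is \emph{bounded} if the norms of all these matrices are bounded, and \emph{symmetric} if $\cS=-\cS$. Its Cartesian power $\cS^d$ consists, at level $n$, of the $md$-tuples $(A^1,\ldots,A^d)$ with every $A^j\in\cS_n$.

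A \emph{convex body} $K\subseteq\bR^m$ is a compact convex set with nonempty interior. It is \emph{symmetric} if $K=-K$, and its polar is $K'=\{f:\langle x,f\rangle\le1\text{ for all }x\in K\}$. Following \cite{DDSS,PSS}, $\Wmax(K)$ is the set of matrix tuples with joint numerical range in $K$, and $\Wmin(K)$ is the set of matrix tuples which are compressions of normal tuples with joint spectrum in $K$. The dilation constants are
\[
\theta(\cS,L)=\inf\{C>0:\cS\subseteq C\cdot\Wmin(L)\},\qquad \theta(K,L)=\theta(\Wmax(K),L),
\]
and $\theta(K)=\theta(K,K)$. After passing to real and imaginary parts, $\Wmin(\bD)$ is the set of matrix contractions, and $C_d=\theta(\Wmin(\bD)^d,\bD^d)$; see \cite[Section 2]{Pas}.

\subsection{Main results}
Our first main result (Theorem \ref{thm:contractions}) is that
\[
(1-o(1))\sqrt{2d}\;\le\; C_d\;\le\;\sqrt{2d}.
\]
The new part is the lower bound, which is witnessed by unitary matrices.

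The second main result (Theorem \ref{thm:powers}) concerns a bounded symmetric matrix convex set $\cS$ and a symmetric convex body $L\subseteq\bR^m$. Define
\begin{equation}\label{eq:kappa}
\kappa(\cS,L)=\sup\big\{\langle (A\cdot B)\psi,\psi\rangle : A\in\cS,\ \|\psi\|=1,\ \|(I\otimes B(y))\psi\|\le 1\text{ for all }y\in L\big\},
\end{equation}
where $B$ ranges over all $m$-tuples of self-adjoint matrices. This is finite, because $\cS$ is bounded and $0$ is an interior point of $L$. We prove that
\[
\lim_{d\to\infty}\frac{\theta(\cS^d,L^d)}{\sqrt d}=\sup_d\frac{\theta(\cS^d,L^d)}{\sqrt d}=\kappa(\cS,L).
\]
For $\cS=\Wmin(K)$, the limit is a $2$-summing norm (Corollary \ref{cor:min}). In particular,
\[
\theta(\Wmin(K)^d,K^d)\sim\sqrt{md}\qquad\text{for every symmetric convex body }K\subseteq\bR^m .
\]
Taking $K$ to be a cube, we see that \emph{the scale $\sqrt{md}$ for $md$ self-adjoint contractions remains asymptotically optimal when they are assumed to come in $d$ commuting groups of $m$}.

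Section \ref{sec:max} treats the main question of \cite{PSS}, which asks when $\Wmax(K)\subseteq\Wmin(L)$. For symmetric bodies, Theorem \ref{thm:max} gives
\[
\theta(K,L)=\kappa(\Wmax(K),L)=\max\{\Tr(ST^\tp): S,T\in M_m(\bR),\ S\bB\subseteq K,\ T\bB\subseteq L'\}.
\]
For general rational polytopes, no algorithm decides the containment (Theorem \ref{thm:undecidable}). These two theorems have short proofs. The first adapts an argument of Tsirelson \cite{Tsi}, and the second is a reduction from the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}.

\begin{remark}
The lower bounds come from the following observation. Suppose that $F_j$ are anti-commuting self-adjoint unitaries and $Z_j$ are commuting self-adjoint unitaries. If all the sums $\sum_j\pm Z_j$ had norm $o(d)$, then the unitaries $F_j\otimes(I+iZ_j)/\sqrt2$ would require the scale $(1-o(1))\sqrt{2d}$. These assumptions are contradictory, since commuting matrices have a joint eigenvector. However, the computation only needs the $Z_j$ to commute on the range of one positive matrix which almost commutes with each of them. In Section \ref{sec:construction} we show that this weaker requirement can be met.

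The construction is modelled on Nelson's example of self-adjoint operators which commute on a common core, although their unitary groups do not commute \cite{Nel}. We combine a discrete version of that example with expanders and with the classical logarithmic cutoff around a point of the plane.
\end{remark}

\section{Additional background material}

\subsection{Polar duality}
Let $L$ be a convex body with $0$ in its interior. Then $B\in\Wmax(L')$ if and only if $B(y)\le I$ for all $y\in L$. By \cite[Theorem 4.7]{DDSS},
\begin{equation}\label{eq:polar}
A\in\Wmin(L)\iff A\cdot B\le I\ \text{ for all }B\in\Wmax(L').
\end{equation}
Consequently, if $\cS$ is bounded and symmetric, then
\begin{equation}\label{eq:dual}
\theta(\cS,L)=\sup\big\{\langle(A\cdot B)\psi,\psi\rangle: A\in\cS,\ B\in\Wmax(L'),\ \|\psi\|=1\big\}.
\end{equation}
To a positive matrix $h$ with $\|h\|_2=1$ we attach the unit vector $\eta_h=\sum_a e_a\otimes he_a$, where $(e_a)$ is the fixed basis. Expanding in this basis gives
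\begin{equation}\label{eq:eta}
\langle(S^\tp\otimes T)\eta_h,\eta_h\rangle=\Tr(ShTh).
\end{equation}

\subsection{Anti-commuting unitaries}
As in \cite[Section 5]{PSS}, we let $F_1,\ldots,F_d$ be pairwise anti-commuting, real symmetric, unitary matrices of size $2^{d-1}$. They satisfy $F(x)^2=|x|^2I$ for $x\in\bR^d$. We write $\chi$ for the vector $\eta_h$ when $h$ is the scalar matrix of this size with $\|h\|_2=1$. By \eqref{eq:eta},
\begin{equation}\label{eq:chi}
\langle(F_i\otimes F_j)\chi,\chi\rangle=\delta_{ij}.
\end{equation}

\subsection{Expanders}
Let $g_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $g_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. We use a standard consequence of Selberg's theorem (see \cite[Section 4.4]{Lub}): there is $\gamma_0>0$ such that
\begin{equation}\label{eq:selberg}
\|\sigma(g_1)x-x\|^2+\|\sigma(g_2)x-x\|^2\ge\gamma_0\|x\|^2
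\end{equation}
for every prime $p$, every unitary representation $\sigma$ of $SL_2(\bZ/p)$, and every $x$ orthogonal to the invariant vectors. We also use the Araki--Yamagami inequality $\||S|-|T|\|_2\le\sqrt2\,\|S-T\|_2$ \cite{AY}, where $|S|=(S^*S)^{1/2}$. Padding with zeros shows that it holds for rectangular matrices.

The next lemma is a variant of the usual passage from Cayley expanders to quantum expanders \cite{Har}. The constant $\gamma=\gamma_0/4$ is fixed throughout the paper.

\begin{lemma}\label{lem:expander}
For every $k$ there exist $p$ and unitaries $u,v\in M_p$ such that
\[
\|(u\otimes a)f-f\|^2+\|(v\otimes b)f-f\|^2\ge\gamma\|f\|^2
\]
for all unitaries $a,b\in M_k$ and all $f\in\bC^p\otimes\bC^k$.
\end{lemma}

\begin{proof}
Choose a prime $p\ge2k$. The group $SL_2(\bZ/p)$ acts doubly transitively on the projective line, so it has an irreducible unitary representation of dimension $p$. Let $u,v$ be the images of $g_1,g_2$.

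View $f$ as a $p\times k$ matrix, so that $(u\otimes a)f=ufa^\tp$. The matrix $x=(ff^*)^{1/2}$ has rank at most $k$ and $\|x\|_2=\|f\|$. Hence $(\Tr x)^2\le k\|f\|^2$, and the traceless part $x_0$ of $x$ satisfies
\[
\|x_0\|_2^2=\|f\|^2-(\Tr x)^2/p\ge\|f\|^2/2.
\]
By Schur's lemma, \eqref{eq:selberg} applies to $x_0$ in the conjugation representation. Thus
\[
\|uxu^*-x\|_2^2+\|vxv^*-x\|_2^2\ge\gamma_0\|f\|^2/2 .
\]
Finally, $uxu^*=|(ufa^\tp)^*|$ and $x=|f^*|$, so $\|uxu^*-x\|_2^2\le2\|(u\otimes a)f-f\|^2$. The same holds for $v$ and $b$.
\end{proof}

\section{Unitaries which commute on a subspace}\label{sec:construction}

Both main results follow from the next theorem.

\begin{theorem}\label{thm:key}
There are numbers $\eps_d\in(0,1]$, with $\eps_d=O(\log\log\log d/\log\log d)$ as $d\to\infty$, for which the following holds. For all $d$ and $k$, there exist a finite dimensional Hilbert space $H$, self-adjoint unitaries $Z_1,\ldots,Z_d$ on $H$, and a positive operator $h$ on $H$ with $\|h\|_2=1$, such that
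\begin{enumerate}
\item[(a)] $Z_iZ_jh=Z_jZ_ih$ for all $i,j$;
\item[(b)] $\Tr(Z_jhZ_jh)\ge1-\eps_d$ for all $j$;
\item[(c)] $\big\|\sum_jZ_j\otimes c_j\big\|\le\eps_d\,d\,\max_j\|c_j\|$ for all $c_1,\ldots,c_d\in M_k$.
\end{enumerate}
\end{theorem}

We first construct two unitaries. In the following lemma, the gain in (c) is of order $n^{-2}$, whereas the loss in (b) is smaller by a factor of $\log n$. Tensor powers will amplify this difference.

\begin{lemma}\label{lem:torus}
Let $n\ge8$ be even and let $k\ge1$. There exist unitaries $X,Y$ and a positive operator $h$ with $\|h\|_2=1$, acting on a finite dimensional Hilbert space, such that
\begin{enumerate}
\item[(a)] $STh=TSh$ for all $S,T\in\{I,X,X^*,Y,Y^*\}$;
\item[(b)] $\Tr(ShS^*h)\ge1-\dfrac{32}{n^2\log n}$ for $S\in\{I,X,Y\}$;
\item[(c)] $\|I\otimes c_0+X\otimes c_1+Y\otimes c_2\|\le3e^{-\gamma/(18n^2)}\max_s\|c_s\|$ for all $c_0,c_1,c_2\in M_k$.
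\end{enumerate}
\end{lemma}

\begin{proof}
Take $u,v\in M_p$ from Lemma \ref{lem:expander}, and identify $\bZ/n$ with $\{1,\ldots,n\}$. Put $u_n=u$, $v_n=v$, and $u_s=v_s=I$ for $s\ne n$. On $\ell^2((\bZ/n)^2)\otimes\bC^p$ define
\[
X(\delta_{s,t}\otimes e)=\delta_{s+1,t}\otimes u_se,\qquad Y(\delta_{s,t}\otimes e)=\delta_{s,t+1}\otimes v_te .
\]
Going once around the torus gives
\begin{equation}\label{eq:holonomy}
X^n=I\otimes u,\qquad Y^n=I\otimes v .
\end{equation}
Let $\ell(s)=\min(s,n+1-s)$, which takes each of the values $1,\ldots,n/2$ twice. Set
\[
\varphi(s,t)=\log\max\{\ell(s),\ell(t)\},\qquad h(\delta_{s,t}\otimes e)=\frac{\varphi(s,t)}{\sqrt p\,\|\varphi\|}\,\delta_{s,t}\otimes e ,
\]
where $\|\varphi\|$ is the $\ell^2$ norm. Then $h\ge0$ and $\|h\|_2=1$.

(a) It suffices to treat $S\in\{X,X^*\}$ and $T\in\{Y,Y^*\}$. Both $ST$ and $TS$ send the fiber over $(s,t)$ to the same fiber. They act by the product, in the two possible orders, of one of $u_s,u_{s-1}^*$ and one of $v_t,v_{t-1}^*$. If $\varphi(s,t)\ne0$, then $s\notin\{1,n\}$ or $t\notin\{1,n\}$. Hence one of these two factors is $I$, and the two products agree.

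(b) By symmetry it suffices to treat $S=X$. We have
\[
\Tr(XhX^*h)=\frac{\sum_{s,t}\varphi(s,t)\varphi(s+1,t)}{\|\varphi\|^2}=1-\frac{\sum_{s,t}(\varphi(s+1,t)-\varphi(s,t))^2}{2\|\varphi\|^2}.
\]
A term of the last sum is nonzero only if $\{\ell(s),\ell(s+1)\}=\{q,q+1\}$ and $\ell(t)\le q$ for some $1\le q<n/2$. For each $q$ there are $4q$ such pairs $(s,t)$, and each contributes $\log^2(1+1/q)\le q^{-2}$. The sum is therefore at most $4\sum_{q<n/2}1/q\le8\log n$.

On the other hand, at most $4n\le n^2/2$ points satisfy $\max\{\ell(s),\ell(t)\}<\sqrt n$. At all other points $\varphi\ge\frac12\log n$. Thus $\|\varphi\|^2\ge\frac18n^2\log^2n$, and (b) follows.

(c) We may assume that $\max_s\|c_s\|=1$. Every contraction in $M_k$ is a convex combination of unitaries, so we may assume that the $c_s$ are unitary. After multiplying by $I\otimes c_0^*$, we may also assume that $c_0=I$.

Let $f$ be a unit vector, and put $f_1=(X\otimes c_1)f$ and $f_2=(Y\otimes c_2)f$. Apply Lemma \ref{lem:expander} in each fiber, with $a=c_1^n$ and $b=c_2^n$. By \eqref{eq:holonomy} and the triangle inequality,
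\[
\gamma\le\|(X\otimes c_1)^nf-f\|^2+\|(Y\otimes c_2)^nf-f\|^2\le n^2\big(\|f_1-f\|^2+\|f_2-f\|^2\big).
\]
Therefore
\[
\|f+f_1+f_2\|^2=9-\|f_1-f\|^2-\|f_2-f\|^2-\|f_1-f_2\|^2\le9-\frac{\gamma}{n^2}\le9e^{-\gamma/(9n^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
For large $d$, let $n$ be the largest even integer not exceeding $(\log d)^{1/3}$, and let
\[
R=\lceil18\gamma^{-1}n^2\log\log n\rceil,\qquad \eps_d=\max\Big\{\frac4{\log n},\ \frac{32R}{n^2\log n}\Big\}.
\]
Then $\eps_d=O(\log\log n/\log n)$, which is the stated rate. For all sufficiently large $d$ we have $n\ge8$, $3^R\le d$ and $\eps_d\le1$, and we assume this. For the finitely many other values of $d$, take $\eps_d=1$ and $Z_j=h=1$ on $H=\bC$.

Put $k_0=2^dk$. Apply Lemma \ref{lem:torus} $R$ times in succession, obtaining $X_t,Y_t,h_t$ on spaces $H_t$ for $t=1,\ldots,R$. In the $t$th application, take the size of the coefficients to be $k_0\dim(H_1\otimes\cdots\otimes H_{t-1})$.

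For a word $w\in\{0,1,2\}^R$, let $W_w$ be the tensor product whose $t$th factor is $I$, $X_t$ or $Y_t$, according as $w_t$ is $0$, $1$ or $2$. Let $g=h_1\otimes\cdots\otimes h_R$. Applying Lemma \ref{lem:torus}(a) and (b) in each factor, we get
\begin{equation}\label{eq:Wab}
STg=TSg\ \ \text{for }S,T\in\bigcup_w\{W_w,W_w^*\},\qquad \Tr(W_wgW_w^*g)\ge1-\frac{32R}{n^2\log n}.
\end{equation}
We claim that for all $c_w\in M_{k_0}$,
\begin{equation}\label{eq:Wc}
\Big\|\sum_wW_w\otimes c_w\Big\|\le\big(3e^{-\gamma/(18n^2)}\big)^R\max_w\|c_w\|\le\frac{3^R}{\log n}\max_w\|c_w\|.
\end{equation}
Indeed, group the words by their last letter. Up to the order of the tensor factors, the sum becomes $I\otimes c_0'+X_R\otimes c_1'+Y_R\otimes c_2'$, where each $c_s'$ is a sum of the same kind over words of length $R-1$. The $c_s'$ have exactly the size allowed in the $R$th application of the lemma. The first inequality follows by induction, and the second is the choice of $R$.

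Now let $W_1,\ldots,W_d$ run cyclically through the $3^R$ unitaries $W_w$. Split this list into $\lceil d/3^R\rceil\le2d/3^R$ blocks, and pad the last block with zero coefficients. Then \eqref{eq:Wc} gives
\begin{equation}\label{eq:Wd}
\Big\|\sum_{j=1}^dW_j\otimes c_j\Big\|\le\frac{2d}{\log n}\max_j\|c_j\|,\qquad c_j\in M_{k_0}.
\end{equation}

It remains to make the unitaries self-adjoint. Let $\tau_j$ be the matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ acting on the $j$th factor of $(\bC^2)^{\otimes d}$, and define
\[
Z_j=W_j\otimes\tau_j+W_j^*\otimes\tau_j^*,\qquad h=g\otimes2^{-d/2}I .
\]
Since $\tau_j^2=0$ and $\tau_j\tau_j^*+\tau_j^*\tau_j=I$, each $Z_j$ is a self-adjoint unitary, and $\Tr(Z_jhZ_jh)=\Tr(W_jgW_j^*g)$. For $i\ne j$, the matrices $\tau_i,\tau_i^*$ commute with $\tau_j,\tau_j^*$. So (a) and (b) follow from \eqref{eq:Wab}. Finally, for $c_j\in M_k$, \eqref{eq:Wd} gives
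\[
\Big\|\sum_jZ_j\otimes c_j\Big\|\le\Big\|\sum_jW_j\otimes\tau_j\otimes c_j\Big\|+\Big\|\sum_jW_j\otimes\tau_j\otimes c_j^*\Big\|\le\frac{4d}{\log n}\max_j\|c_j\|,
\]
which proves (c).
\end{proof}

\section{The sharp constant for contractions}

The asymptotic value of $C_d$ is a special case of the results of Section \ref{sec:powers}. We first give a direct proof, which also provides a rate.

\begin{theorem}\label{thm:contractions}
For every $d$,
\[
(1-\eps_d)\sqrt{2d}\le C_d\le\sqrt{2d}.
\]
In particular, $C_d/\sqrt{2d}\to1$.
\end{theorem}

\begin{proof}
The upper bound is \cite[Theorem 4.4]{Pas}. For the lower bound, write $\eps=\eps_d$, take $Z_j$ and $h$ from Theorem \ref{thm:key} with $k=1$, and put
\[
U_j=F_j\otimes\frac{I+iZ_j}{\sqrt2},\qquad g=2^{-(d-1)/2}\,I\otimes h .
\]
The $U_j$ are unitary, $\|g\|_2=1$, and by (b),
\begin{equation}\label{eq:large}
\Tr(gU_j^*gU_j)=\frac{1+\Tr(Z_jhZ_jh)}2\ge1-\frac\eps2 .
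\end{equation}
For $z\in\bD^d$, with $z_j=x_j+iy_j$, let
\[
T(z)=\re\sum_jz_jU_j^*=\frac1{\sqrt2}\sum_jF_j\otimes(x_jI+y_jZ_j).
\]
By (a) and the anti-commutation of the $F_j$, the cross terms in $T(z)^2g$ cancel:
\[
T(z)^2g=\frac12\Big(I\otimes\sum_j\big(|z_j|^2I+2x_jy_jZ_j\big)\Big)g .
\]
Since $|2x_jy_j|\le1$, (c) shows that $gT(z)^2g\le\lambda^2g^2$, where $\lambda=\sqrt{d(1+\eps)/2}$. In other words, $\|T(z)g\xi\|\le\lambda\|g\xi\|$ for every vector $\xi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:small}
gT(z)g\le\lambda g^2\qquad\text{for all }z\in\bD^d.
\end{equation}

Suppose that $U$ is a compression of a normal tuple $N$ with $\|N_j\|\le C$. Compressing the spectral measure of $N/C$, we obtain a positive matrix valued measure $E$ on $\bD^d$, of total mass $I$, with $U_j=C\int z_j\,dE(z)$. By \eqref{eq:large} and \eqref{eq:small},
\[
d\Big(1-\frac\eps2\Big)\le\re\sum_j\Tr(gU_j^*gU_j)=C\int\Tr\big(gT(z)g\,dE(z)\big)\le C\lambda\Tr(g^2)=C\lambda .
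\]
Hence $C\ge\sqrt{2d}\,(1-\eps/2)(1+\eps)^{-1/2}\ge(1-\eps)\sqrt{2d}$.
\end{proof}

The convergence we obtain is slow, and the theorem does not determine $C_d$ for any fixed $d\ge2$. Together with \eqref{eq:known}, it gives $\log d-O(1)\le2d-C_d^2\le4d\eps_d$.

\begin{problem}
What is the order of growth of $2d-C_d^2$?
\end{problem}

\section{Sharp constants for Cartesian powers}\label{sec:powers}

Throughout this section, $\cS$ is a bounded symmetric matrix convex set in $m$ variables, $L\subseteq\bR^m$ is a symmetric convex body, and $\kappa=\kappa(\cS,L)$ is given by \eqref{eq:kappa}.

\begin{theorem}\label{thm:powers}
We have $\theta(\cS^d,L^d)\le\kappa\sqrt d$ for every $d$, and
\[
\lim_{d\to\infty}\frac{\theta(\cS^d,L^d)}{\sqrt d}=\kappa .
\]
\end{theorem}

The constraint on $B$ in \eqref{eq:kappa} involves a single vector, while \eqref{eq:dual} requires an operator inequality. As a first step, we use the law of large numbers to obtain an operator inequality on average.

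\begin{lemma}\label{lem:average}
Let $\delta>0$. There exist integers $r,p,q$, tuples $A^\omega\in\cS_p$ and $m$-tuples $B^\omega$ of self-adjoint $q\times q$ matrices indexed by $\omega\in\{-1,1\}^r$, and a unit vector $\xi\in\bC^p\otimes\bC^q$, such that
\[
\langle(A^\omega\cdot B^\omega)\xi,\xi\rangle\ge\kappa-\delta\ \ \text{for all }\omega,\qquad 2^{-r}\sum_\omega B^\omega(y)^2\le(1+\delta)I\ \ \text{for all }y\in L.
\]
\end{lemma}

\begin{proof}
Fix $A,B,\psi$ as in \eqref{eq:kappa} with $\langle(A\cdot B)\psi,\psi\rangle>\kappa-\delta/2$. Let $A$ act on $H_A$ and $B$ on $H_B$. Put $n=2^r$ and $\Psi=\psi^{\otimes n}\in H_A^{\otimes n}\otimes H_B^{\otimes n}$, and label the $n$ factors by $\omega\in\{-1,1\}^r$. Let $A^\omega$ and $\widetilde B^\omega$ be the copies of $A$ and $B$ acting on the factor $\omega$. Each $A^\omega$ is unitarily equivalent to a direct sum of copies of $A$, so it lies in $\cS$.

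Let $G_{il}=\frac12(B_iB_l+B_lB_i)$ and $g_{il}=\langle(I\otimes G_{il})\psi,\psi\rangle$. With $G_{il}^\omega$ denoting the copy of $G_{il}$ on the factor $\omega$, put
\[
D_{il}=\frac1n\sum_\omega(G_{il}^\omega-g_{il}I),\qquad D=\sum_{i,l=1}^mD_{il}^2 .
\]
For fixed $i,l$, the vectors $(I\otimes(G_{il}^\omega-g_{il}I))\Psi$ are mutually orthogonal. Hence $\langle(I\otimes D)\Psi,\Psi\rangle=O(1/n)$. If $Q$ is the spectral projection of $D$ for $[0,n^{-1/2}]$, then
\[
\|\Psi-(I\otimes Q)\Psi\|^2=O(n^{-1/2}),\qquad\|D_{il}Q\|\le\|QDQ\|^{1/2}\le n^{-1/4}.
\]
Let $B^\omega$ be the compression of $\widetilde B^\omega$ to the range of $Q$, and let $\xi$ be the normalization of $(I\otimes Q)\Psi$. For $y\in L$ we have $\sum_{i,l}y_iy_lg_{il}=\|(I\otimes B(y))\psi\|^2\le1$. Therefore, uniformly in $y\in L$,
\[
\frac1n\sum_\omega B^\omega(y)^2\le\frac1n\sum_\omega Q\widetilde B^\omega(y)^2Q=\sum_{i,l}y_iy_l\,Q(g_{il}I+D_{il})Q\le(1+O(n^{-1/4}))Q .
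\]
Moreover, $\langle(A^\omega\cdot B^\omega)\xi,\xi\rangle=\langle(A^\omega\cdot\widetilde B^\omega)\xi,\xi\rangle$ differs from $\langle(A\cdot B)\psi,\psi\rangle$ by at most $2\|A\cdot B\|\,\|\xi-\Psi\|$, which tends to $0$. Any sufficiently large $r$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
We begin with the upper bound. Let $(A^1,\ldots,A^d)\in\cS^d$, let $(B^1,\ldots,B^d)\in\Wmax((L^d)')$, and let $\psi$ be a unit vector. Choose $y_j\in L$ maximizing $\|(I\otimes B^j(y))\psi\|$, and call the maximum $\beta_j$. Since $L$ is symmetric, $\|\sum_j\pm B^j(y_j)\|\le1$ for all choices of signs. Squaring and averaging over the signs, as in \cite[Lemma 6.5]{PSS}, gives $\sum_jB^j(y_j)^2\le I$. Hence $\sum_j\beta_j^2\le1$. By \eqref{eq:kappa} and homogeneity,
\[
\sum_j\langle(A^j\cdot B^j)\psi,\psi\rangle\le\kappa\sum_j\beta_j\le\kappa\sqrt d ,
\]
and \eqref{eq:dual} gives $\theta(\cS^d,L^d)\le\kappa\sqrt d$.

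For the lower bound, fix $\delta>0$ and the data provided by Lemma \ref{lem:average}. These do not depend on $d$, and neither does $\Lambda=\max_{\omega,\omega'}\|A^\omega\cdot B^{\omega'}\|$.

Given $d$, write $\eps=\eps_d$ and apply Theorem \ref{thm:key} $r$ times in succession. This gives operators $Z_{1,t},\ldots,Z_{d,t},h_t$ on spaces $H_t$ for $t=1,\ldots,r$. In the $t$th application, take $k=q^d\dim(H_1\otimes\cdots\otimes H_{t-1})$. Regard all the $Z_{j,t}$ as acting on $H=H_1\otimes\cdots\otimes H_r$, and put $h=h_1\otimes\cdots\otimes h_r$. For $J\subseteq\{1,\ldots,r\}$, write $Z_{j,J}=\prod_{t\in J}Z_{j,t}$ and $\omega_J=\prod_{t\in J}\omega_t$. For each $j$, the operators
\[
E_{j,\omega}=\prod_{t=1}^r\frac{I+\omega_tZ_{j,t}}2=2^{-r}\sum_J\omega_JZ_{j,J}
\]
are mutually orthogonal projections with sum $I$.

The three parts of Theorem \ref{thm:key} have the following consequences. By (a),
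\begin{equation}\label{eq:Ea}
E_{i,\omega}E_{j,\omega'}h=E_{j,\omega'}E_{i,\omega}h .
\end{equation}
The numbers $\mu_j(\omega,\omega')=\Tr(E_{j,\omega}hE_{j,\omega'}h)$ are nonnegative and sum to $1$. By (b),
\begin{equation}\label{eq:Eb}
\sum_\omega\mu_j(\omega,\omega)=\prod_{t=1}^r\frac{1+\Tr_{H_t}(Z_{j,t}h_tZ_{j,t}h_t)}2\ge1-r\eps .
\end{equation}
If $J\ne\emptyset$, we may apply (c) in the factor $t=\max J$ and absorb the earlier factors into the coefficients. This gives
\begin{equation}\label{eq:Ec}
\Big\|\sum_jZ_{j,J}\otimes c_j\Big\|\le\eps d\max_j\|c_j\|,\qquad c_j\in M_{q^d}.
\end{equation}

Let $A^\omega_{[j]}$ and $B^\omega_{[j]}$ be the copies of $A^\omega$ and $B^\omega$ acting on the $j$th factor of $(\bC^p)^{\otimes d}$ and $(\bC^q)^{\otimes d}$, respectively. Define $m$-tuples
\[
\mathbf A^j=\sum_\omega F_j\otimes E_{j,\omega}^\tp\otimes A^\omega_{[j]},\qquad\mathbf B^j=\sum_\omega F_j\otimes E_{j,\omega}\otimes B^\omega_{[j]} .
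\]
Each $\mathbf A^j$ is unitarily equivalent to a direct sum of tuples $\pm A^\omega$. As $\cS$ is symmetric, it follows that $(\mathbf A^1,\ldots,\mathbf A^d)\in\cS^d$.

Let $P$ be the projection onto the range of $I\otimes h\otimes I$, in the space on which the $\mathbf B^j$ act. Fix $y_1,\ldots,y_d\in L$ and put $T=\sum_j\mathbf B^j(y_j)$. For $i\ne j$, the matrices $F_i$ and $F_j$ anti-commute, while $B^\omega_{[i]}(y_i)$ and $B^{\omega'}_{[j]}(y_j)$ commute. So \eqref{eq:Ea} shows that the cross terms in $T^2P$ cancel:
\[
T^2P=\sum_j\mathbf B^j(y_j)^2P=\Big(I\otimes\sum_J\sum_jZ_{j,J}\otimes c_{j,J}\Big)P,\qquad c_{j,J}=2^{-r}\sum_\omega\omega_JB^\omega_{[j]}(y_j)^2 .
\]
We have $\pm c_{j,J}\le c_{j,\emptyset}\le(1+\delta)I$. Using the triangle inequality for $J=\emptyset$ and \eqref{eq:Ec} for the other sets $J$, we obtain
\[
\|PTP\|^2\le\|PT^2P\|\le d(1+\delta)(1+2^r\eps)=:\lambda^2 .
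\]
Since the $y_j$ were arbitrary, $\lambda^{-1}(P\mathbf B^1P,\ldots,P\mathbf B^dP)\in\Wmax((L^d)')$.

Finally, let $\zeta=\chi\otimes\eta_h\otimes\xi^{\otimes d}$, with the factors arranged so that all the first legs precede all the second legs. Then $(I\otimes P)\zeta=\zeta$. By \eqref{eq:eta}, \eqref{eq:chi} and \eqref{eq:Eb},
\[
\langle(\mathbf A^j\cdot P\mathbf B^jP)\zeta,\zeta\rangle=\langle(\mathbf A^j\cdot\mathbf B^j)\zeta,\zeta\rangle=\sum_{\omega,\omega'}\mu_j(\omega,\omega')\langle(A^\omega\cdot B^{\omega'})\xi,\xi\rangle\ge\kappa-\delta-2\Lambda r\eps .
\]
Summing over $j$ and using \eqref{eq:dual}, we get
\[
\frac{\theta(\cS^d,L^d)}{\sqrt d}\ge\frac{\kappa-\delta-2\Lambda r\eps_d}{\sqrt{(1+\delta)(1+2^r\eps_d)}} .
\]
Now let $d\to\infty$, and then let $\delta\to0$.
\end{proof}

We next evaluate $\kappa$ for minimal matrix convex sets. For symmetric convex bodies $K,L\subseteq\bR^m$, let
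\[
\pi_2(K,L)=\sup\Big\{\Big(\sum_s\max_{x\in K}\langle x,f_s\rangle^2\Big)^{1/2}:\ \sum_s\langle y,f_s\rangle^2\le1\text{ for all }y\in L\Big\},
\]
where $(f_s)$ ranges over finite families in $\bR^m$. This is the $2$-summing norm of the identity map from the space with unit ball $L'$ to the space with unit ball $K'$. We need two classical facts \cite[Theorems 2.12 and 4.17]{DJT}. By Pietsch's domination theorem, there is a probability measure $\nu$ on $L$ with
\begin{equation}\label{eq:pietsch}
\max_{x\in K}\langle x,f\rangle^2\le\pi_2(K,L)^2\int\langle y,f\rangle^2\,d\nu(y),\qquad f\in\bR^m .
\end{equation}
Moreover, $\pi_2(K,K)=\sqrt m$.

\begin{corollary}\label{cor:min}
For all symmetric convex bodies $K,L\subseteq\bR^m$,
\[
\lim_{d\to\infty}\frac{\theta(\Wmin(K)^d,L^d)}{\sqrt d}=\pi_2(K,L).
\]
In particular, $\theta(\Wmin(K)^d,K^d)\sim\sqrt{md}$.
\end{corollary}

\begin{proof}
Both sides are unchanged when the same invertible linear map is applied to $K$ and $L$. Since $K$ has interior, the quadratic form on the right of \eqref{eq:pietsch} is positive definite. So we may assume that $\int\langle y,f\rangle^2\,d\nu(y)=|f|^2$. Then $K\subseteq\pi\bB$, where $\pi=\pi_2(K,L)$. By Theorem \ref{thm:powers}, it suffices to show that $\kappa(\Wmin(K),L)=\pi$.

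Let $A,B,\psi$ be as in \eqref{eq:kappa}. Since $A$ is a compression of a normal tuple with spectrum in $\pi\bB$, we have $\sum_iA_i^2\le\pi^2I$. Also,
\[
\sum_i\|(I\otimes B_i)\psi\|^2=\int\|(I\otimes B(y))\psi\|^2\,d\nu(y)\le1 .
\]
The Cauchy--Schwarz inequality gives $\langle(A\cdot B)\psi,\psi\rangle\le\pi$.

Conversely, let $(f_s)$ be nonzero vectors as in the definition of $\pi$. Choose $x_s\in K$ maximizing $\langle x,f_s\rangle$. Put $a_s=\langle x_s,f_s\rangle$, $a=(\sum_sa_s^2)^{1/2}$ and $w_s=a_s/a$. Let $A$ and $B$ be the diagonal tuples with joint eigenvalues $x_s$ and $f_s/w_s$, respectively, and let $\psi=\sum_sw_se_s\otimes e_s$. Then $\|(I\otimes B(y))\psi\|^2=\sum_s\langle y,f_s\rangle^2\le1$ for $y\in L$, and $\langle(A\cdot B)\psi,\psi\rangle=\sum_sw_sa_s=a$. Taking the supremum over $(f_s)$ completes the proof.
\end{proof}

\begin{problem}
Find the asymptotic value of $\theta(\Wmin(K)^d,K^d)$ when $K$ is not symmetric, for example when $K$ is a regular simplex centered at the origin.
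\end{problem}

\section{Maximal matrix convex sets}\label{sec:max}

\subsection{Symmetric bodies}
For $\cS=\Wmax(K)$, the constant $\kappa$ equals the dilation constant of a single factor. The proof follows Tsirelson's description of quantum correlations by means of anti-commuting unitaries \cite{Tsi}. For minimal and maximal operator spaces, a corresponding estimate is known up to a universal factor; see \cite[Chapter 3]{Pis}.

\begin{theorem}\label{thm:max}
For all symmetric convex bodies $K,L\subseteq\bR^m$,
\[
\theta(K,L)=\kappa(\Wmax(K),L)=\max\{\Tr(ST^\tp):S,T\in M_m(\bR),\ S\bB\subseteq K,\ T\bB\subseteq L'\}.
\]
\end{theorem}

\begin{proof}
Denote the maximum by $\mu$. The constraints say that $|S^\tp f|\le1$ for $f\in K'$ and $|T^\tp y|\le1$ for $y\in L$. The case $d=1$ of Theorem \ref{thm:powers} gives $\theta(K,L)\le\kappa(\Wmax(K),L)$.

Let $A,B,\psi$ be as in \eqref{eq:kappa}, with $A\in\Wmax(K)$. Regard $a_i=(A_i\otimes I)\psi$ and $b_i=(I\otimes B_i)\psi$ as vectors in a real Hilbert space, with inner product $(\cdot,\cdot)=\re\langle\cdot,\cdot\rangle$. Enlarging this space if necessary, choose orthonormal vectors $w_1,\ldots,w_m$ whose real span contains all the $a_i$. Put $S_{il}=(a_i,w_l)$ and $T_{il}=(b_i,w_l)$. Since $K$ is symmetric, for $f\in K'$ and $y\in L$ we have
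\[
|S^\tp f|=\|(A(f)\otimes I)\psi\|\le1,\qquad|T^\tp y|\le\|(I\otimes B(y))\psi\|\le1 .
\]
Thus $\langle(A\cdot B)\psi,\psi\rangle=\sum_i(a_i,b_i)=\Tr(ST^\tp)\le\mu$, and so $\kappa(\Wmax(K),L)\le\mu$.

Finally, given admissible $S,T$, let $A_i=\sum_lS_{il}F_l$ and $B_i=\sum_lT_{il}F_l$. Then $\|A(f)\|=|S^\tp f|$ and $\|B(y)\|=|T^\tp y|$, so $A\in\Wmax(K)$ and $B\in\Wmax(L')$. By \eqref{eq:chi}, $\langle(A\cdot B)\chi,\chi\rangle=\Tr(ST^\tp)$. Now \eqref{eq:dual} gives $\mu\le\theta(K,L)$.
\end{proof}

Let $\rho(K)$ be the Banach--Mazur distance from $K$ to $\bB$. It was shown in \cite[Section 5]{PSS} that $\theta(K)\ge m/\rho(K)$, and Problem 5.13 there asks when equality holds. The following corollary gives a sufficient condition. It contains the values found in \cite{PSS} for the real and complex $\ell^p$ balls.

\begin{corollary}
Suppose that the symmetric convex body $K\subseteq\bR^m$ is invariant under a closed group of orthogonal matrices acting irreducibly on $\bR^m$. If $\alpha$ and $\beta$ are its inradius and circumradius, then $\theta(K)=m\alpha/\beta=m/\rho(K)$.
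\end{corollary}

\begin{proof}
Let $S\bB\subseteq K$, and choose $f\in K'$ with $|f|=1/\alpha$. Then $|S^\tp gf|^2\le1$ for every $g$ in the group. By irreducibility, the average of $g^\tp SS^\tp g$ is $m^{-1}\|S\|_2^2I$. Hence $\|S\|_2\le\alpha\sqrt m$. In the same way, $T\bB\subseteq K'$ implies $\|T\|_2\le\sqrt m/\beta$. Theorem \ref{thm:max} now gives $\theta(K)\le m\alpha/\beta\le m/\rho(K)\le\theta(K)$.
\end{proof}

\subsection{Bodies without symmetry}
No computable formula extends Theorem \ref{thm:max} to all pairs of convex bodies. We use the main theorem of \cite{MIP}: from a Turing machine one can compute a finite two-player game, with rational question probabilities, whose entangled value is $1$ if the machine halts and at most $1/2$ otherwise. Here the entangled value is the supremum of the winning probability over finite dimensional tensor product strategies.

\begin{theorem}\label{thm:undecidable}
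There is no algorithm which, given $m$ and two polytopes $K,L\subseteq\bR^m$ with rational vertices and nonempty interior, decides whether $\Wmax(K)\subseteq\Wmin(L)$.
\end{theorem}

\begin{proof}
Take the game attached to a Turing machine. By adding unused questions and losing answers, we may assume that both players have the same sets of questions and answers. Let $\Pi\subseteq[-1,1]^m$ be the product, over all questions, of the simplices of probability distributions on the answers. We use rational affine coordinates in which $0$ is an interior point. A tuple in $\Wmax(\Pi)$ is then exactly a choice of one positive matrix valued probability measure on the answers for each question.

The difference between $3/4$ and the winning probability is affine in the strategy of each player. For $A,B\in\Wmax(\Pi)$, it is therefore the expectation of
\[
t(A,B)=t_0(A)\otimes I-\sum_{i=1}^mt_i(A)\otimes B_i ,
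\]
where $t_0,\ldots,t_m$ are rational affine functions on $\bR^m$. Add a rational multiple of the identity, of norm less than $1/(4m+4)$, to the coefficient matrix of these functions, chosen so that they become linearly independent. This changes $t(A,B)$ by a norm which is bounded away from $1/4$ from below. Consequently, $t(A,B)$ is always positive definite if the machine does not halt, and some $t(A,B)$ has a negative eigenvalue if it halts.

We can check whether $t_0=t(\cdot,0)$ is strictly positive on $\Pi$. If it is not, then the machine halts. Otherwise,
\[
K=\{t_0(x)^{-1}(t_1(x),\ldots,t_m(x)):x\in\Pi\}
\]
is a rational polytope with interior. Indeed, the linear isomorphism $\Phi:(1,x)\mapsto(t_0(x),\ldots,t_m(x))$ carries the cone over $\Pi$ onto the cone over $K$.

If $A\in\Wmax(\Pi)$, then the numerical range of $\Phi(I,A)$ consists of nonzero points of the cone over $K$. Its first entry is thus positive definite, and $\Phi(I,A)=V^*(I,X)V$ for some invertible $V$ and some $X\in\Wmax(K)$. Applying the same argument to $\Phi^{-1}$ shows that every $X\in\Wmax(K)$ arises in this way. For such $A$ and $X$,
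\[
t(A,B)=(V\otimes I)^*(I-X\cdot B)(V\otimes I).
\]
By \eqref{eq:polar}, $\Wmax(K)\subseteq\Wmin(\Pi')$ holds if and only if the machine does not halt. An algorithm for the containment would therefore decide the halting problem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} H. Araki and S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981), 89--96.

\bibitem{DDSS} K.R. Davidson, A. Dor-On, O.M. Shalit and B. Solel, \emph{Dilations, inclusions of matrix convex sets, and completely positive maps}, Int. Math. Res. Not. (2017), 4069--4130.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{GPSS} M. Gerhold, S.K. Pandey, O.M. Shalit and B. Solel, \emph{Dilations of unitary tuples}, J. London Math. Soc. \textbf{104} (2021), 2053--2081.

\bibitem{GSS} M. Gerhold, M. Scherer and O.M. Shalit, \emph{Empirical bounds for commuting dilations of free unitaries and the universal commuting dilation constant}, arXiv:2510.12540.

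\bibitem{GS} M. Gerhold and O.M. Shalit, \emph{Dilations of $q$-commuting unitaries}, Int. Math. Res. Not. (2022), 63--88.

\bibitem{Har} A.W. Harrow, \emph{Quantum expanders from any classical Cayley graph expander}, Quantum Inf. Comput. \textbf{8} (2008), 715--721.

\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, Comm. ACM \textbf{64} (2021), no.~11, 131--138; full version arXiv:2001.04383.

\bibitem{Lub} A. Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Birkh\"auser, 1994.

\bibitem{Nel} E. Nelson, \emph{Analytic vectors}, Ann. of Math. \textbf{70} (1959), 572--615.

\bibitem{Pas} B. Passer, \emph{Shape, scale, and minimality of matrix ranges}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1451--1484.

\bibitem{PSS} B. Passer, O.M. Shalit and B. Solel, \emph{Minimal and maximal matrix convex sets}, J. Funct. Anal. \textbf{274} (2018), 3197--3253.

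\bibitem{Pis} G. Pisier, \emph{Introduction to operator space theory}, Cambridge University Press, 2003.

\bibitem{Tho} I. Thompson, \emph{On the universal commuting dilation constant}, arXiv:2606.12506.

\bibitem{Tsi} B.S. Tsirelson, \emph{Quantum generalizations of Bell's inequality}, Lett. Math. Phys. \textbf{4} (1980), 93--100.

\end{thebibliography}

\end{document}
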